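\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Moments of additive twists via Farey arcs]{Moments of additive twists of the
divisor function and Hecke eigenvalues via Farey arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a nonzero holomorphic cusp form
\[
    f(z)=\sum_{n\ge1}\lambda_f(n)n^{\frac{k-1}{2}}e(nz)
\]
of weight $k$ for $\SL_2(\ZZ)$, and let $\lambda_d(n)=d(n)$ be the number of divisors
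of $n$. For $\star\in\{d,f\}$ we consider
\[
    S_\star(\alpha;X)=\sum_{n\le X}\lambda_\star(n)e(n\alpha).
\]
Wilton's classical estimate $S_f\ll\sqrt X\log X$ was sharpened to $S_f\ll\sqrt X$ by
Jutila \cite{J}. The sum $S_d$ is much larger near rationals of small denominator, and
Goldston and Pandey \cite{GP} placed its $L^1$ norm between constant multiples of
$\sqrt X$ and $\sqrt X\log X$. Pandey \cite{P} then found asymptotic formulae, with a
power saving, for all moments of $S_f$ and for the moments of $S_d$ of order less than
$2$. Parry \cite{Pa} later gave another proof of the upper bound
$\int_0^1|S_d|\,d\alpha\ll\sqrt X$, without an asymptotic formula.

We give a short proof of Pandey's theorem, with explicit (unoptimized) exponents.

\begin{theorem}\label{thm:main}
    Let $\star\in\{d,f\}$ and $0<s<2$. There is a constant $C_s^\star>0$ such that
    \[
        \int_0^1|S_\star(\alpha;X)|^s\,d\alpha
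        =C_s^\star X^{\frac s2}+O\Big(X^{\frac s2-\frac{s(2-s)}{1000}}\Big).
    \]
    For every $s\ge2$ there is a constant $C_s^f>0$ such that
    \[
        \int_0^1|S_f(\alpha;X)|^s\,d\alpha
        =C_s^fX^{\frac s2}+O\Big(X^{\frac s2-\frac1{200}}\Big).
    \]
\end{theorem}

In \cite{P} the theorem is used to show that $X^{-1/2}|S_f|$ has a limiting
distribution. Our argument also covers the complex sum and the divisor function. Call
$h:\CC\to[-1,1]$ a \emph{test function} if $|h(z)-h(z')|\le|z-z'|$ for all $z,z'$.

\begin{corollary}\label{cor:law}
    For $\star\in\{d,f\}$ there is a probability measure $\sigma_\star$ on $\CC$ such
    that, uniformly over test functions $h$,
    \[
        \int_0^1h\bigg(\frac{S_\star(\alpha;X)}{\sqrt X}\bigg)d\alpha
        =\int h\,d\sigma_\star+O\big(X^{-\frac1{100}}\big).
    \]
\end{corollary}

Here is the idea of the proof. The $\lambda_\star(n)$ are the Fourier coefficients of a
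modular function $\phi$. Up to a small error in $L^2$, the normalized sum
$X^{-1/2}S_\star(\alpha;X)$ is an integral of $\phi(\alpha+\zeta/X)$ against a kernel
in $\zeta$. Suppose that $\alpha$ lies between the neighbours $a/q<a'/q'$ in the Farey
sequence of order $\sqrt X$. These two fractions form a matrix in $\SL_2(\ZZ)$.
Applying it shows that $\phi(\alpha+\zeta/X)$ depends on $\alpha$ and $X$ only through
\[
    \frac q{\sqrt X},\qquad\frac{q'}{\sqrt X},\qquad
    t=qq'\Big(\alpha-\frac aq\Big).
\]
An integral over $\alpha$ thus becomes a Riemann sum over the coprime pairs $(q,q')$ in
a triangle, and M\"obius inversion evaluates it. The outcome is the following.

\begin{proposition}\label{prop:compare}
    For $\star\in\{d,f\}$ and $2\le X\le X'\le2X$ we have, uniformly over test
    functions $h$,
    \[
        \int_0^1h\bigg(\frac{S_\star(\alpha;X')}{\sqrt{X'}}\bigg)d\alpha
        =\int_0^1h\bigg(\frac{S_\star(\alpha;X)}{\sqrt X}\bigg)d\alpha
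        +O\big(X^{-\frac1{100}}\big).
    \]
\end{proposition}

Section \ref{sec:lemmas} contains two lemmas on Farey arcs. In Section \ref{sec:main}
we deduce the theorem and the corollary from Proposition \ref{prop:compare}, which is
proved in Section \ref{sec:compare}. The proof in \cite{P} uses Jutila's circle
method, Voronoi summation, the maximal large sieve, and the bounds of Deligne and
Jutila. None of these is needed here. The same proposition serves for low and high
moments, and the positivity of the constants, for $d$ and $f$ alike, comes from the
fact that $\phi\ne0$.

Several of the ideas are borrowed. From \cite{P} we keep the smoothing of the sum by
Parseval's identity and the device of comparing two lengths and telescoping. The
general plan is modelled on the limit theorems for theta sums. Jurkat and van Horne
\cite{JH} proved these by a Farey dissection, and Marklof \cite{M} by viewing the sum
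as an automorphic function on a long closed horocycle; see \cite{GMO} for a recent
extension. Lemma \ref{lem:farey} is an elementary form of the equidistribution of such
horocycles \cite{S}, in the coordinates of Boca, Cobeli and Zaharescu \cite{BCZ} and
Athreya and Cheung \cite{AC}. The kernel in Section \ref{sec:compare} is a concrete
version of choosing a vector in the Kirillov model, as is done for example in
\cite{BH}. No result from these papers is used.

\subsection{Notation and conventions}

We write $e(z)=e^{2\pi iz}$ and $\hat\psi(u)=\int_\RR\psi(r)e(-ru)\,dr$. Implied
constants may depend on $f$, $s$ and $\eps$, where $\eps>0$ is arbitrary. They never
depend on $h$, $X$, or the parameters $H,L,R$ below. Asymptotic estimates are for
$X\ge2$. From now on we fix $\star$ and mostly drop it from the notation. When
$\star=d$ we put $k=0$.

\section{Standard technical lemmas}\label{sec:lemmas}

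We quote three classical facts. First, for every interval $I\subset[0,X]$,
\begin{equation}\label{eq:RS}
    \sum_{n\in I}|\lambda(n)|^2\ll X^\eps\big(|I|+X^{3/5}\big).
\end{equation}
This follows from $d(n)\ll n^\eps$ and from the Rankin--Selberg formula
$\sum_{n\le X}|\lambda_f(n)|^2=c_fX+O(X^{3/5})$ \cite{R}. In particular
$\lambda(n)\ll\sqrt n$. Second, we have Wilton's bound
\begin{equation}\label{eq:wilton}
    S_f(\alpha;X)\ll\sqrt X\log X
\end{equation}
uniformly in $\alpha$ (\cite[Theorem 5.3]{I1} and partial summation).

The third fact is modularity. If $\star=f$, let $\phi(z)=(\Im z)^{k/2}f(z)$. If
$\star=d$, let $\phi(z)$ be the value at $\omega=\frac12$ of the completed Eisenstein
series $\pi^{-\omega}\Gamma(\omega)\zeta(2\omega)E(z,\omega)$ of $\SL_2(\ZZ)$; see
\cite[\S3.4]{I2}. In both cases
\begin{equation}\label{eq:modular}
    \phi(z)=\bigg(\frac{|Cz+D|}{Cz+D}\bigg)^k\phi\bigg(\frac{Az+B}{Cz+D}\bigg)
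    \qquad\text{for }\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\SL_2(\ZZ),
\end{equation}
and for $\alpha\in\RR$, $\tau>0$,
\begin{equation}\label{eq:fourier}
    \phi(\alpha+i\tau)=c(\tau)+\sqrt\tau\sum_{n\ne0}\lambda(|n|)W(n\tau)e(n\alpha).
\end{equation}
Here
\begin{align*}
    c(\tau)&=0,&
    W(r)&=\mathbf 1_{r>0}\,r^{\frac{k-1}2}e^{-2\pi r}&&(\star=f),\\
    c(\tau)&=\sqrt\tau\,(\log\tau+\gamma-\log4\pi),&
    W(r)&=2K_0(2\pi|r|)&&(\star=d).
\end{align*}
The function $W$ is smooth and positive on $(0,\infty)$, and
$W(r),W'(r)\ll|r|^{-1}e^{-|r|}$. Estimating \eqref{eq:fourier} and its derivatives
term by term, with $\lambda(n)\ll\sqrt n$, gives
\begin{equation}\label{eq:growth}
    |\phi(\alpha+i\tau)|+|\nabla\phi(\alpha+i\tau)|\ll\tau+\tau^{-2}.
\end{equation}

Next we introduce coordinates on Farey arcs. Put $Q=\sqrt X$. Neighbours $a/q<a'/q'$
among the reduced fractions in $[0,1]$ of denominator at most $Q$ satisfy
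\[
    a'q-aq'=1,\qquad q,q'\le Q<q+q'.
\]
Every coprime pair $(q,q')$ obeying these inequalities occurs exactly once. Indeed,
the equation has one solution with $0\le a<q$, and a fraction strictly between $a/q$
and $a'/q'$ has denominator at least $q+q'$. So each $\alpha\in[0,1)$ lies in a unique
arc $[a/q,a'/q')$, and we may define
\[
    P_X(\alpha)=\Big(\frac qQ,\frac{q'}Q,t\Big),\qquad\text{where}\quad
    \alpha=\frac aq+\frac t{qq'},\quad0\le t<1.
\]
For $H\ge2$ consider the convex polygons
\[
    \cT=\{(x,y)\in(0,1]^2:x+y>1\},\qquad\cT_H=\{(x,y)\in\cT:x,y\ge1/H\}.
\]
Then $P_X$ takes values in $\cT\times[0,1]$, and we give this set the measure
\[
    d\nu=\frac6{\pi^2}\,\frac{dx\,dy\,dt}{xy}.
\]

\begin{lemma}\label{lem:farey}
    Let $H\ge2$ and $L\ge1$. Let $G:\cT\times[0,1]\to[-1,1]$ be continuous, and
    suppose that $G(\cdot,\cdot,t)$ is $L$-Lipschitz on $\cT_H$ for every $t$. Then
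    \[
        \int_0^1G(P_X(\alpha))\,d\alpha
        =\int G\,d\nu+O\big(H^{-1}+LH^2X^{-1/2}\log X\big).
    \]
\end{lemma}

\begin{proof}
    For each $q<Q/H$ there are at most $q$ choices of $q'$, all larger than $Q/2$.
    By symmetry, the arcs with $\min(q,q')<Q/H$ therefore have total length at most
    $4/H$. In the same way, $(\cT\setminus\cT_H)\times[0,1]$ has $\nu$-measure
    $O(1/H)$. Define
    \[
        g(x,y)=\frac1{xy}\int_0^1G(x,y,t)\,dt
    \]
    on $\cT_H$, and $g=0$ elsewhere. Since $d\alpha=dt/(qq')$ on each arc,
    \begin{equation}\label{eq:arcs}
        \int_0^1G(P_X(\alpha))\,d\alpha
        =\frac1{Q^2}\sum_{(q,q')=1}g\Big(\frac qQ,\frac{q'}Q\Big)+O(H^{-1}).
    \end{equation}
    On $\cT_H$ the function $g$ is $O(H)$ and has Lipschitz constant $O(LH^2)$. For
    $0<\delta\le1$, only $O(1/\delta)$ squares of the grid $\delta\ZZ^2$ meet the
    boundary of $\cT_H$. Hence
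    \[
        \delta^2\sum_{\mathbf n\in\ZZ^2}g(\delta\mathbf n)=\iint g+O(\delta LH^2).
    \]
    By M\"obius inversion, the main term in \eqref{eq:arcs} equals
    \begin{align*}
        \frac1{Q^2}\sum_{m\le Q}\mu(m)\sum_{\mathbf n\in\ZZ^2}
        g\Big(\frac{m\mathbf n}Q\Big)
        &=\sum_{m\le Q}\frac{\mu(m)}{m^2}
        \bigg(\iint g+O\Big(\frac{mLH^2}Q\Big)\bigg)\\
        &=\frac6{\pi^2}\iint g+O\Big(\frac{LH^2\log X}Q\Big).
    \end{align*}
    Finally, $\frac6{\pi^2}\iint g=\int G\,d\nu+O(H^{-1})$.
\end{proof}

For $\Im\zeta>0$ define a continuous function on $\cT\times[0,1]$ by
\[
    \Psi_\zeta(x,y,t)=\Big(\frac{|j|}j\Big)^k\phi\Big(\frac yx-\frac1{xj}\Big),
    \qquad\text{where }j=x\zeta+\frac ty.
\]
It does not involve $X$.

\begin{lemma}\label{lem:modular}
    For $\alpha\in[0,1)$ we have
    \begin{equation}\label{eq:zoom}
        \phi(\alpha+\zeta/X)=\Psi_\zeta(P_X(\alpha)).
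    \end{equation}
    If $R\ge2$, $\Im\zeta\ge1$ and $|\zeta|\le R$, then on $\cT_R\times[0,1]$ we have
    \begin{equation}\label{eq:Psi}
        |\Psi_\zeta|+|\nabla_{x,y}\Psi_\zeta|\ll R^9.
    \end{equation}
\end{lemma}

\begin{proof}
    Let $z=\alpha+\zeta/X$ and $(x,y,t)=P_X(\alpha)$. Then
    \[
        qz-a=\frac{q\zeta}X+\frac t{q'}=\frac jQ,\qquad
        \frac{q'z-a'}{qz-a}=\frac{q'}q-\frac1{q(qz-a)}=\frac yx-\frac1{xj}.
    \]
    So \eqref{eq:zoom} is \eqref{eq:modular} for the matrix
    $\left(\begin{smallmatrix}q'&-a'\\q&-a\end{smallmatrix}\right)$.

    For \eqref{eq:Psi}, note that $R^{-1}\le x\Im\zeta\le|j|\le2R$ and
    $\nabla_{x,y}j\ll R^2$. The point $z'=y/x-1/(xj)$ has imaginary part
    $\Im\zeta/|j|^2\in[(2R)^{-2},R^2]$, so \eqref{eq:growth} gives
    $|\phi(z')|+|\nabla\phi(z')|\ll R^4$. Also $\nabla_{x,y}z'\ll R^5$ and
    $\nabla_{x,y}(|j|/j)^k\ll R^3$. Now apply the chain rule.
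\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Assume Proposition \ref{prop:compare} for now, and write
\[
    M_s(X)=\int_0^1\big|X^{-1/2}S(\alpha;X)\big|^s\,d\alpha\qquad(X>0).
\]
Parseval's identity and \eqref{eq:RS} give $M_2(X)\ll X^\eps$.

\subsection{The asymptotic formulae}

Let $2\le X\le X'\le2X$. For $0<s<2$ take
\[
    T=X^{1/300},\qquad h(z)=\min\big(T,\max(T^{-1},|z|)\big)^s.
\]
Then $h/(2T^2)$ is a test function, and
$\big|h(z)-|z|^s\big|\le T^{-s}+T^{s-2}|z|^2$. Since $\min(1,s,2-s)\ge s(2-s)/2$,
Proposition \ref{prop:compare} gives
\[
    M_s(X')-M_s(X)\ll T^2X^{-\frac1{100}}+T^{-s}+T^{s-2}X^\eps
    \ll X^{-\frac{s(2-s)}{1000}}.
\]
For $s\ge2$ and $\star=f$, take $h(z)=\min(T,|z|)^s$, where $T$ is a large constant
multiple of $\log X$. By \eqref{eq:wilton} this truncation changes neither moment. As
$h/(sT^s)$ is a test function,
\[
    M_s(X')-M_s(X)\ll(\log X)^sX^{-\frac1{100}}\ll X^{-\frac1{200}}.
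\]
In each case the bound has the form $X^{-\eta}$ with $\eta>0$. Summing over dyadic
steps, we get $M_s(Y)-M_s(X)\ll X^{-\eta}$ for all $Y\ge X$. So $M_s$ tends to a limit
$C_s$, and $M_s(X)=C_s+O(X^{-\eta})$. These are the formulae of Theorem
\ref{thm:main}.

\subsection{Positivity of the constants}

The continuous function $G=\min(1,|\Psi_i|)$ is not identically zero. Indeed,
$|\Psi_i(\frac12,y,0)|=|\phi(2y+4i)|$, where $2y$ runs over the full period $(1,2]$,
and the Fourier series \eqref{eq:fourier} has a nonzero coefficient. By
\eqref{eq:Psi}, Lemma \ref{lem:farey} applies to $G$ with $L\ll H^9$. Using
\eqref{eq:zoom}, and letting first $X$ and then $H$ tend to infinity, we find that
\begin{equation}\label{eq:nonzero}
    \liminf_{X\to\infty}\int_0^1|\phi(\alpha+i/X)|\,d\alpha\ge\int G\,d\nu>0.
\end{equation}
On the other hand, partial summation gives
\[
    \sum_{n\ge1}\lambda(n)W(n/X)e(n\alpha)=-\int_0^\infty S(\alpha;rX)W'(r)\,dr.
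\]
The terms $n<0$ in \eqref{eq:fourier} either vanish or are the complex conjugates of
the terms $n>0$. Therefore
\[
    \int_0^1|\phi(\alpha+i/X)|\,d\alpha
    \le|c(1/X)|+2\int_0^\infty M_1(rX)\sqrt r\,|W'(r)|\,dr.
\]
The function $M_1$ vanishes on $(0,1)$, is locally bounded and tends to $C_1$, so it
is bounded. By dominated convergence the right side tends to
$2C_1\int_0^\infty\sqrt r\,|W'(r)|\,dr$. Comparison with \eqref{eq:nonzero} shows that
$C_1>0$. H\"older's inequality now gives $C_s\ge C_1^s$ for $s\ge1$. For $s<1$ it gives
$C_1\le C_s^\theta C_{3/2}^{1-\theta}$ with $\theta=1/(3-2s)$. Thus every $C_s$ is
positive, and Theorem \ref{thm:main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:law}]
    Summing Proposition \ref{prop:compare} over dyadic steps shows that the integral
    in the corollary converges, with error $O(X^{-1/100})$ uniformly in $h$. The laws
    of $X^{-1/2}S(\alpha;X)$ are tight because $M_1$ is bounded. Take $\sigma_\star$
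    to be a weak limit along any sequence $X\to\infty$ for which one exists.
\end{proof}

\section{Proof of Proposition \ref{prop:compare}}\label{sec:compare}

We approximate the normalized sum by a function of the Farey coordinates.

\begin{proposition}\label{prop:model}
    For each $H\ge2$ there is a continuous function $F_H:\cT\times[0,1]\to\CC$ such
    that $\nabla_{x,y}F_H\ll H^{19}$ on $\cT_H\times[0,1]$ and, for all
    $X\ge H^{5/2}$,
    \[
        \int_0^1\bigg|\frac{S(\alpha;X)}{\sqrt X}-F_H(P_X(\alpha))\bigg|^2d\alpha
        \ll\frac{X^\eps}H.
    \]
\end{proposition}

This implies Proposition \ref{prop:compare}. We may suppose that $X$ is large. Put
$H=X^{1/45}$. For $X\le Y\le2X$, apply Proposition \ref{prop:model} with the
Cauchy--Schwarz inequality, and then Lemma \ref{lem:farey} with $G=h\circ F_H$ and
$L\ll H^{19}$. We obtain
\begin{align*}
    \int_0^1h\bigg(\frac{S(\alpha;Y)}{\sqrt Y}\bigg)d\alpha
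    &=\int_0^1h\big(F_H(P_Y(\alpha))\big)\,d\alpha+O\big(X^\eps H^{-1/2}\big)\\
    &=\int h\circ F_H\,d\nu+O\big(X^\eps H^{-1/2}+H^{21}X^{-1/2}\log X\big).
\end{align*}
The main term is the same for $Y=X$ and $Y=X'$. The error is
$O(X^{-1/90+\eps})$, as required.

\begin{proof}[Proof of Proposition \ref{prop:model}]
    Fix a smooth $b\ge0$ supported in $[0,1]$ with $\int b=1$, and set
    \[
        \rho(r)=Hr\,b(H(1-r)).
    \]
    Then $\rho$ is supported in $[1-1/H,1]\subset[\frac12,1]$ and
    $\int\rho(r)\,dr/r=1$. Let $\psi=\rho/W$ on $(0,\infty)$ and $\psi=0$ elsewhere.
    Since $W$ is smooth and positive on $[\frac12,1]$, we have $\psi\in C_c^\infty(\RR)$
    and $\int|\psi^{(m)}|\ll_mH^m$. Hence $\hat\psi(u)\ll(1+|u|/H)^{-11}$, and
    \begin{equation}\label{eq:kernel}
        \int_\RR(1+|u|)^9|\hat\psi(u)|\,du\ll H^{10}.
    \end{equation}
    Define
    \[
        F_H(x,y,t)=\int_1^H\int_\RR\Psi_{v(u+i)}(x,y,t)\,\hat\psi(u)\,du\,
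        \frac{dv}{v^{3/2}}.
    \]
    By \eqref{eq:Psi} and \eqref{eq:kernel}, this integral and its derivatives in $x$
    and $y$ converge locally uniformly on $\cT\times[0,1]$. On $\cT_H\times[0,1]$ we
    may take $R=H(1+|u|)$ in \eqref{eq:Psi}, which gives
    $\nabla_{x,y}F_H\ll H^9\cdot H^{10}$.

    It remains to compute $F_H(P_X(\alpha))$. Insert the expansion \eqref{eq:fourier},
    with $\tau=v/X$, and use $\int\hat\psi(u)e(ru)\,du=\psi(r)$. The constant term and
    the terms $n<0$ disappear because $\psi(r)=0$ for $r\le0$. Since $W\psi=\rho$, we
    are left with
    \[
        \int_\RR\phi\Big(\alpha+\frac{v(u+i)}X\Big)\hat\psi(u)\,du
        =\sqrt{\frac vX}\,\sum_{n\ge1}\lambda(n)\rho\Big(\frac{nv}X\Big)e(n\alpha).
    \]
    Integrating against $v^{-3/2}dv$ and using \eqref{eq:zoom}, we arrive at the exact
    formula
    \[
        F_H(P_X(\alpha))
        =\frac1{\sqrt X}\sum_{n\ge1}\lambda(n)w\Big(\frac nX\Big)e(n\alpha),
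        \qquad w(r)=\int_r^{Hr}\rho(r')\,\frac{dr'}{r'}.
    \]
    Here $0\le w\le1$, $w=1$ on $[1/H,1-1/H]$, and $w=0$ on $[1,\infty)$. By
    Parseval's identity and \eqref{eq:RS}, the integral in the proposition is at most
    \[
        \frac1X\sum_{n\le X/H}|\lambda(n)|^2
        +\frac1X\sum_{X-X/H\le n\le X}|\lambda(n)|^2
        \ll X^\eps\big(H^{-1}+X^{-2/5}\big)\ll\frac{X^\eps}H.\qedhere
    \]
\end{proof}

\end{document}
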